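\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}

\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hPhi}{\widehat{\Phi_n}}
\newcommand{\hkn}{H_k^\ast(N)}
\newcommand{\sym}{{\rm sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{\,{\mathrm{d}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Centered moments of low lying zeros]{Centered moments of low lying zeros of cuspidal newforms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under GRH, Hughes and Miller determined the $n$\textsuperscript{th} centered moment of the one-level density over the weight $k$ newforms of large prime level and given root number, for test functions with Fourier support in $(-\frac1{n-1},\frac1{n-1})$. We give a short proof of their theorem. It rests on one asymptotic formula, in which the Hecke coefficients of the $n$\textsuperscript{th} power of the prime sum are tested against a Bessel function times an arbitrary periodic function. This formula treats the averages with and without the root number together, for all $n$ and $k$. There are no Gauss sums and no case analysis of coinciding primes. The non-Gaussian term is read off from the density of the squarefree integers, without appeal to the off-diagonal calculation of Iwaniec, Luo and Sarnak.
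\end{abstract}

\maketitle

\section{Introduction}

Fix an even integer $k\ge2$. For a prime $N$, write $\hkn$ for the set of normalized cuspidal newforms of weight $k$ on $\Gamma_0(N)$. We scale the Hecke eigenvalues $\lambda_f(m)$ so that
\begin{equation}
L(s,f)\ =\ \sum_{m\ge1}\lambda_f(m)m^{-s}
\end{equation}
has a functional equation relating $s$ to $1-s$. Its sign is denoted by $\epsilon_f$, and $H_k^\pm(N)$ consists of the forms with $\epsilon_f=\pm1$. Brackets $\langle\,\cdot\,\rangle_\pm$ denote the unweighted mean over $H_k^\pm(N)$.

Put $R=k^2N$. Given an even Schwartz function $\phi$ for which $\hphi(v)=\int\phi(x)e^{-2\pi\ii xv}\dd x$ has compact support, the one-level density of $f$ is
\begin{equation}
D(f;\phi)\ =\ \sum_{\gamma_f}\phi\left(\frac{\log R}{2\pi}\gamma_f\right),
\end{equation}
the sum being over the non-trivial zeros $\frac12+\ii\gamma_f$ of $L(s,f)$. Katz and Sarnak \cite{KS} predict that on $H_k^+(N)$ and $H_k^-(N)$ it is distributed like the corresponding eigenvalue statistic on ${\rm SO(even)}$ and ${\rm SO(odd)}$. Under GRH, Iwaniec, Luo and Sarnak \cite{ILS} confirmed this for the mean when $\supp(\hphi)\subset(-2,2)$. Hughes and Miller \cite{HM} treated the higher moments. Set
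\begin{align}
\sigma_\phi^2\ &=\ 2\int_{-1}^1|v|\,\hphi(v)^2\dd v,\\
R_n(\phi)\ &=\ (-1)^{n-1}2^{n-1}\left[\int_{-\infty}^\infty\phi(x)^n\frac{\sin2\pi x}{2\pi x}\dd x-\frac12\phi(0)^n\right],
\end{align}
and let $g_n$ be the Gaussian moment, equal to $(n-1)!!\,\sigma_\phi^n$ for even $n$ and to $0$ for odd $n$. Our purpose is to prove their main result, \cite[Theorem 1.6]{HM}.

\begin{thm}[Hughes--Miller]\label{thm:main}
Assume GRH for the $L(s,f)$ with $f\in\hkn$ and for all Dirichlet $L$-functions. If $n\ge2$ and $\supp(\hphi)\subset(-\frac1{n-1},\frac1{n-1})$, then
\begin{equation}\label{eq:main}
\lim_{\substack{N\to\infty\\ N\ {\rm prime}}}\big\langle\left(D(f;\phi)-\langle D(f;\phi)\rangle_\pm\right)^n\big\rangle_\pm\ =\ g_n\pm R_n(\phi).
\end{equation}
\end{thm}

The right side is the random matrix prediction by \cite[Theorem 1.7]{HM}, which we neither use nor reprove. Cohen et al.\ \cite{Coh} later reached the support $(-\frac2n,\frac2n)$ by adding extensive combinatorics to the method of \cite{HM}. With an extra average over the level, still larger supports are obtained for the unsplit moments in \cite{CLL} and for the split mean in \cite{CLM}.

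We deduce Theorem \ref{thm:main} from a statement in which neither cusp forms nor Kloosterman sums appear. Suppose that $\supp(\hphi)\subset[-\sigma,\sigma]$ with $0<\sigma<1$, and put
\begin{equation}\label{eq:a}
X\ =\ R^\sigma,\qquad \Phi_n\ =\ \phi^n,\qquad a(u)\ =\ \frac{2\Lambda(u)}{\sqrt u\,\log R}\,\hphi\left(\frac{\log u}{\log R}\right),
\end{equation}
where $\Lambda$ is the von Mangoldt function. Thus $a$ is supported on the prime powers up to $X$. Expanding formally by the Hecke relation
\begin{equation}\label{eq:hecke}
\lambda(u)\lambda(v)\ =\ \sum_{d\mid(u,v)}\lambda(uv/d^2),
\end{equation}
define $c_n(m)$ by
\begin{equation}\label{eq:c}
\Big(\sum_ua(u)\lambda(u)\Big)^n\ =\ \sum_{m\le X^n}c_n(m)\lambda(m).
\end{equation}

\begin{thm}\label{thm:key}
Assume GRH for Dirichlet $L$-functions. Let $n\ge1$, $q\le N^3$ and $N^{-3}\le y\le1$. Let $K$ be any function of period $q$ on the integers with $\sum_{m\bmod q}|K(m)|^2\le1$, and let $\kappa$ be its mean over the reduced residue classes. Then
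\begin{multline}\label{eq:key}
\sum_mc_n(m)K(m)J_{k-1}(y\sqrt m)\\
=\ \frac{2^{n+1}\kappa}{y\log R}\left[\hPhi\left(\frac{2\log y}{\log R}\right)+O\left(\frac1{\log R}+yX^{\frac{n-1}2}N^\ve\right)\right]\\
+\ O\left(y\big(X^{n-1}+X^{\frac n2}\big)N^\ve\right),
\end{multline}
uniformly in $q$, $y$ and $K$.
\end{thm}

\begin{rek}
This route removes four parts of the original proof.
\begin{enumerate}
\item In \cite{HM} the averages without and with $\epsilon_f$ are analyzed separately, the first in \S3 and Appendix E and the second in \S4. Here they are the same application of Theorem \ref{thm:key}, and no value of $n$ or $k$ is exceptional.
\item Tuples of primes are never sorted by their multiplicities or by their common factors with the modulus. All such coincidences affect only $O(X^{n-1}N^\ve)$ integers $m$, and we discard these in one step.
\item The Gauss sum expansions of \cite[Appendix C]{HM} give way to Parseval's identity. Apart from Weil's bound for a tail, we need only the mean and the mean square of a Kloosterman sum.
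\item The main term of \cite{HM} is evaluated by quoting \cite[\S7]{ILS}. We sum first over the variable that removes the harmonic weights. The arithmetic factor then collapses to $\zeta(2)\mu^2(b)/b$; see \eqref{eq:collapse}.
\end{enumerate}
\end{rek}

\begin{rek}
Several ideas below come from earlier work. The use of the explicit and Petersson formulas, with the principal character supplying the non-diagonal main term, is due to \cite{ILS}. Separating the primes by the Mellin transform of $J_{k-1}$, which produces $\phi^n$, is the idea of \cite[Lemma 4.9]{HM}, where it is applied to the principal character. It is also a tool of \cite{Coh}. For the unsplit first moment, Devin, Fiorilli and S\"odergren \cite{DFS} keep the prime powers and apply Mellin inversion to non-principal characters. Replacing $L(1,\sym^2f)$ by a short sum on average follows Kowalski and Michel \cite{KM}, and the random model of \S\ref{sec:diag} is standard (see \cite{CM}).
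\end{rek}

In \S\ref{sec:prelim} we state the facts we quote and reduce Theorem \ref{thm:main} to two limits. The diagonal terms are computed in \S\ref{sec:diag}, Theorem \ref{thm:key} is proved in \S\ref{sec:key}, and the two limits are evaluated in \S\ref{sec:off}. Appendix \ref{sec:weights} contains the routine removal of the harmonic weights.

\section{Number Theory Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Bounds}

Limits are taken as $N\to\infty$ through the primes, and $N$ is large enough that $X<N$. Implied constants may depend on $k$, $n$, $\phi$, $\sigma$ and $\ve$, where $\ve>0$ is arbitrarily small and may change from line to line. We write $\varphi$ for Euler's function, $\tau$ for the divisor function, and $\int_{(\theta)}$ for an integral along the vertical line with real part $\theta$.

The Kloosterman sum and Weil's bound for it are
\begin{equation}\label{eq:weil}
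S(h,m;q)\ =\ \sum_{\substack{d\bmod q\\ (d,q)=1}}e^{2\pi\ii(hd+m\overline d)/q}\ \ll\ (h,q)^{1/2}q^{1/2+\ve}.
\end{equation}
For $x>0$ and $0<\theta<1$ we have $J_{k-1}(x)\ll x$ and, by inverting \cite[6.561.14]{GR},
\begin{equation}\label{eq:mellin}
J_{k-1}(x)\ =\ \frac1{2\pi\ii}\int_{(\theta)}G(s)x^s\dd s,\qquad G(s)\ =\ 2^{-s-1}\frac{\Gamma(\frac{k-1-s}2)}{\Gamma(\frac{k+1+s}2)}.
\end{equation}
In the strip $-1\le\Re s\le\theta$ the function $G$ is holomorphic, and Stirling's formula gives $G(s)\ll_\theta(1+|\Im s|)^{-1-\Re s}$.

\subsection{Averages of Fourier Coefficients}

On integers prime to $N$, the $\lambda_f(m)$ are real and satisfy \eqref{eq:hecke} and Deligne's bound $|\lambda_f(m)|\le\tau(m)$. We also have $\lambda_f(Nm)=\lambda_f(N)\lambda_f(m)$ and, by \cite[(3.5) and (2.73)]{ILS},
\begin{equation}\label{eq:sign}
\epsilon_f\ =\ -\ii^k\sqrt N\lambda_f(N),\qquad |H_k^\pm(N)|\ \sim\ \frac{(k-1)N}{24}.
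\end{equation}
Let $Z_f(s)$ be the analytic continuation of $\sum_{N\nmid\ell}\lambda_f(\ell^2)\ell^{-s}$. The harmonic weight of $f$ is
\begin{equation}\label{eq:omega}
\omega_f\ =\ \frac{12}{(k-1)N\,Z_f(1)}\ >\ 0.
\end{equation}
Sums over $f$ will run over $\hkn$. We quote the Petersson formula for newforms of prime level (\cite[Propositions 2.1 and 2.8]{ILS}; it is recorded in this form in \cite[Lemma 2.3]{DFS}): if $N\nmid u$ and $N^2\nmid v$, then
\begin{multline}\label{eq:pet1}
\sum_f\omega_f\lambda_f(u)\lambda_f(v)\\
=\ \mathbf 1_{u=v}+2\pi\ii^k\sum_{b\ge1}\frac{S(u,v;Nb)}{Nb}J_{k-1}\left(\frac{4\pi\sqrt{uv}}{Nb}\right)+O\left(\frac{(uv)^\ve}{N\,(v,N)}\right).
\end{multline}
Its well-known companion with the root number has the same shape.

\begin{lem}
If $N\nmid uv$, and $\overline N$ denotes the inverse of $N$ modulo $b$, then
\begin{equation}\label{eq:pet2}
\sum_f\omega_f\epsilon_f\lambda_f(u)\lambda_f(v)=2\pi\sum_{N\nmid b}\frac{S(\overline Nu,v;b)}{b\sqrt N}J_{k-1}\left(\frac{4\pi\sqrt{uv}}{b\sqrt N}\right)+O\left(\frac{(uv)^\ve}N\right).
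\end{equation}
\end{lem}

\begin{proof}
Replace $v$ by $Nv$ in \eqref{eq:pet1} and multiply by $-\ii^k\sqrt N$. If $N\nmid b$, the Chinese remainder theorem gives
\[
S(u,Nv;Nb)\ =\ S(u,0;N)\,S(\overline Nu,v;b)\ =\ -S(\overline Nu,v;b).
\]
If $N\mid b$, then $d\mapsto d+b$ permutes the reduced classes modulo $Nb$ and multiplies each term of $S(u,Nv;Nb)$ by $e^{2\pi\ii u/N}\ne1$, so that sum is zero.
\end{proof}

Fix a smooth $w:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The next lemma is unconditional and is proved in Appendix \ref{sec:weights}.

\begin{lem}\label{lem:weights}
For $1\le Y\le N$,
\begin{equation}
\sum_f\omega_f\left|Z_f(1)-\sum_{\ell\ge1}\frac{w(\ell/Y)}{\ell}\lambda_f(\ell^2)\right|\ \ll\ Y^{-1/2}N^\ve.
\end{equation}
\end{lem}

\subsection{Reducing to Two Moment Sums}

The explicit formula \cite[(4.11)]{ILS}, with the convention $\lambda_f(p^{-1})=0$, reads
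\[
D(f;\phi)\ =\ \hphi(0)-\sum_p\sum_{j\ge1}a(p^j)\left(\lambda_f(p^j)-\lambda_f(p^{j-2})\right)+O\left(\frac1{\log R}\right).
\]
The terms $a(p^j)\lambda_f(p^{j-2})$ with $j\ge3$ add up to $O(1/\log R)$. By Mertens' estimate, those with $j=2$ add up to $\frac12\phi(0)+O(1/\log R)$. Hence, uniformly in $f$,
\begin{equation}\label{eq:explicit}
D(f;\phi)\ =\ \hphi(0)+\tfrac12\phi(0)-P(f)+o(1),\qquad P(f)\ :=\ \sum_ua(u)\lambda_f(u).
\end{equation}
There are $O(\log(N(2+|t|)))$ zeros with ordinate in $[t,t+1]$. As the $\gamma_f$ are real, $D(f;\phi)\ll\log R$, and so
\begin{equation}\label{eq:Pbound}
P(f)\ \ll\ \log R.
\end{equation}
This is our only use of GRH for $L(s,f)$. Define
\begin{equation}
U_n\ =\ \frac{12}{(k-1)N}\sum_fP(f)^n,\qquad V_n\ =\ \frac{12}{(k-1)N}\sum_f\epsilon_fP(f)^n.
\end{equation}

\begin{prop}\label{prop}
Assume the Riemann hypotheses of Theorem \ref{thm:main}. If $\phi$ is real, $n\ge1$, $\sigma<1$ and $(n-1)\sigma<1$, then
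\begin{equation}
U_n\ \longrightarrow\ g_n,\qquad V_n\ \longrightarrow\ 2^{n-1}\int_1^\infty\hPhi(v)\dd v.
\end{equation}
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
For $\phi=\phi_1+t\phi_2$, the centered moment and its claimed limit are polynomials in $t$ of degree at most $n$. We may therefore take $\phi$ real. Choose $\sigma<\frac1{n-1}$ with $\supp(\hphi)\subset[-\sigma,\sigma]$. The proposition applies to each exponent $1\le j\le n$, and $\langle P^j\rangle_\pm=(1+o(1))(U_j\pm V_j)$ by \eqref{eq:sign}.

The case $j=1$ gives $\langle P\rangle_\pm\to0$, so $D(f;\phi)-\langle D(f;\phi)\rangle_\pm=-P(f)+o(1)$ uniformly in $f$. Since $\langle|P|^{n-1}\rangle_\pm\le1+\langle P^{2\lfloor n/2\rfloor}\rangle_\pm\ll1$, the $n$\textsuperscript{th} centered moment is
\[
(-1)^n\langle P^n\rangle_\pm+o(1)\ =\ g_n\pm(-1)^n2^{n-1}\int_1^\infty\hPhi(v)\dd v+o(1).
\]
By Plancherel's theorem the bracket defining $R_n(\phi)$ equals $\frac12\int_{-1}^1\hPhi-\frac12\int_{-\infty}^\infty\hPhi=-\int_1^\infty\hPhi$. This gives \eqref{eq:main}.
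\end{proof}

\section{The Diagonal Terms: Gaussian Behavior}\label{sec:diag}

\begin{lem}\label{lem:diag}
We have $c_n(m)\ll m^{-1/2}$. If $\phi$ is real, then $c_n(1)\to g_n$, and $c_n(m)\to0$ for each $m>1$.
\end{lem}

\begin{proof}
Take independent angles $\vartheta_p\in[0,\pi]$ with density $\frac2\pi\sin^2\vartheta$, and let $\lambda$ be the multiplicative function with $\lambda(p^j)=\sin((j+1)\vartheta_p)/\sin\vartheta_p$. The random variables $\lambda(m)$ are orthonormal and satisfy \eqref{eq:hecke}. Thus
\[
c_n(m)\ =\ \E[Q^n\lambda(m)],\qquad Q\ :=\ \sum_ua(u)\lambda(u).
\]
The bound is trivial for $n=0$. For $m\le X^n$, induction and \eqref{eq:hecke} give
\[
c_n(m)\ =\ \sum_ua(u)\sum_{d\mid(u,m)}c_{n-1}\left(\frac{um}{d^2}\right)\ \ll\ \frac1{\sqrt m\,\log R}\sum_{u\le X}\frac{\Lambda(u)\,(u,m)}u.
\]
In the last sum the $u$ prime to $m$ contribute $O(\log R)$. If $p^e\,\|\,m$, the powers of $p$ contribute at most $(e+1)\log p$, for a total of at most $2\log m\ll\log R$. This proves the bound.

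Next, $Q$ is the sum of the independent mean zero variables
\[
Q_p\ =\ \sum_{j\ge1}a(p^j)\lambda(p^j)\ \ll\ \frac{\log p}{\sqrt p\,\log R}.
\]
Its variance $\sum_ua(u)^2$ tends to $\sigma_\phi^2$ by Mertens' estimate. Cumulants add, so the $r$\textsuperscript{th} cumulant of $Q$ is $O_r((\log R)^{-r})$ for $r\ge3$. Hence all moments of $Q$ tend to the Gaussian ones, and $c_n(1)\to g_n$.

Finally, if $p\mid m$ then integrating over $\vartheta_p$ shows that $\E[(Q-Q_p)^n\lambda(m)]=0$. Since $Q^n-(Q-Q_p)^n\ll(1+|Q|)^{n-1}/\log R$, the Cauchy--Schwarz inequality gives $c_n(m)\ll1/\log R$.
\end{proof}

\section{Testing Against Periodic Functions: Proof of Theorem \ref{thm:key}}\label{sec:key}

\subsection{Discarding a Sparse Set}

Let $A=a*\cdots*a$ be the $n$-fold Dirichlet convolution. Both $c_n(m)$ and $A(m)$ vanish unless $m$ divides a product of $n$ prime powers, each at most $X$. Both are $O(m^{-1/2})$, by Lemma \ref{lem:diag} and by $\sum_{d\mid m}\Lambda(d)=\log m$ respectively.

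Suppose such an $m$ has $n$ distinct prime factors not dividing $q$. Then $(m,q)=1$ and $c_n(m)=A(m)$. Indeed, $\lambda(m)$ can occur in a product $\lambda(u_1)\cdots\lambda(u_n)$ over prime powers only if the $u_i$ are pairwise coprime, and then the product is $\lambda(u_1\cdots u_n)$.

Every other such $m$ is built from at most $n-1$ primes up to $X$ and at most $n$ prime divisors of $q$, with exponents $O(\log N)$. There are $O(X^{n-1}N^\ve)$ of these. As $|K(m)|\le1$ and $J_{k-1}(y\sqrt m)\ll y\sqrt m$, the left side of \eqref{eq:key} equals
\begin{equation}\label{eq:sparse}
\sum_{(m,q)=1}A(m)K(m)J_{k-1}(y\sqrt m)+O\left(yX^{n-1}N^\ve\right).
\end{equation}

\subsection{Separating the Variables}

On the reduced classes modulo $q$, expand $K=\sum_\chi\kappa_\chi\chi$ in Dirichlet characters. The principal character $\chi_0$ has coefficient $\kappa$, and by Cauchy--Schwarz and Parseval,
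\begin{equation}\label{eq:parseval}
\Big(\sum_\chi|\kappa_\chi|\Big)^2\ \le\ \varphi(q)\sum_\chi|\kappa_\chi|^2\ \le\ \sum_{m\bmod q}|K(m)|^2\ \le\ 1.
\end{equation}
By \eqref{eq:mellin}, the sum in \eqref{eq:sparse} is $\sum_\chi\kappa_\chi I(\chi)$, where for any $0<\theta<1$
\begin{equation}\label{eq:I}
I(\chi)\ =\ \frac1{2\pi\ii}\int_{(\theta)}G(s)y^sF(s,\chi)^n\dd s,\qquad F(s,\chi)\ =\ \sum_ua(u)\chi(u)u^{s/2}.
\end{equation}

Only the single prime sum $F$ is left. Its continuous analogue is
\[
M(s)\ =\ \frac2{\log R}\int_0^\infty\hphi\left(\frac{\log u}{\log R}\right)u^{\frac{s-1}2}\dd u\ =\ 2\int_{-\sigma}^\sigma\hphi(v)R^{v(s+1)/2}\dd v.
\]
This is entire, and two integrations by parts show that
\begin{equation}\label{eq:M}
M(s)\ \ll\ X^{(1+\Re s)/2}(1+|\Im s|)^{-2}\qquad(\Re s\ge-1).
\end{equation}
By Mellin inversion,
\[
F(s,\chi)\ =\ -\frac1{2\pi\ii}\int_{(2)}\frac{L'}L(z,\chi)M(s+2z-2)\dd z.
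\]
Move the contour to $\Re z=\frac12+\ve$. Under GRH the only possible pole crossed is $z=1$, and on the new line $\frac{L'}L(z,\chi)\ll\log(q(2+|z|))$. (See \cite[Theorem 5.17]{IK}; the Euler factors missing for an imprimitive $\chi$ contribute $O(\log q)$.) For $s=\theta+\ii t$ we obtain from \eqref{eq:M}
\begin{equation}\label{eq:F}
F(s,\chi)\ =\ \mathbf 1_{\chi=\chi_0}M(s)+O\left(X^{\theta/2}N^\ve\log(2+|t|)\right).
\end{equation}

We insert this in \eqref{eq:I}, noting that $G(\theta+\ii t)\log^n(2+|t|)$ is absolutely integrable. For $\chi\ne\chi_0$ take $\theta=1-\ve$. Since $y\ge N^{-3}$, this gives
\begin{equation}\label{eq:nonprincipal}
I(\chi)\ \ll\ yX^{n/2}N^\ve.
\end{equation}
For $\chi=\chi_0$ take $\theta=\ve$. The inequality $|F^n-M^n|\le n|F-M|\max(|F|,|M|)^{n-1}$, with \eqref{eq:M} and $y\le1$, gives
\begin{equation}\label{eq:principal}
I(\chi_0)\ =\ \frac1{2\pi\ii}\int_{(\ve)}G(s)y^sM(s)^n\dd s+O\left(X^{(n-1)/2}N^\ve\right).
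\end{equation}

\subsection{Evaluating the Main Term}

Move the contour in \eqref{eq:principal} to $s=-1+\ii t$, where $M(s)=2\phi(t\log R/4\pi)$. On this line $G$ is smooth, has modulus $1$ and equals $1$ at $t=0$, so $G(s)=1+O(|t|)$. As $\hPhi$ is even, the main term of \eqref{eq:principal} is
\[
\frac{2^n}{2\pi y}\int_{-\infty}^\infty\Phi_n\left(\frac{t\log R}{4\pi}\right)y^{\ii t}\big(1+O(|t|)\big)\dd t=\frac{2^{n+1}}{y\log R}\left[\hPhi\left(\frac{2\log y}{\log R}\right)+O\left(\frac1{\log R}\right)\right].
\]
By \eqref{eq:parseval} and \eqref{eq:nonprincipal}, the other characters contribute $O(yX^{n/2}N^\ve)$ in all. With \eqref{eq:sparse}, this proves Theorem \ref{thm:key}. \qed

\section{The Non-Diagonal Terms: Proof of Proposition \ref{prop}}\label{sec:off}

The hypotheses give $(n-1)\sigma<1$ and $n\sigma<2$. We may thus fix $0<\delta<1$ and define $Y$ so that
\begin{equation}\label{eq:delta}
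X^{n-1}+X^{n/2}\ \ll\ N^{1-\delta},\qquad Y\ =\ N^{\delta/4}.
\end{equation}

\subsection{Applying Both Petersson Formulas}

By \eqref{eq:omega}, $U_n=\sum_f\omega_fZ_f(1)P(f)^n$. Lemma \ref{lem:weights}, \eqref{eq:Pbound} and \eqref{eq:c} turn this into
\[
U_n\ =\ \sum_{\ell\le Y}\frac{w(\ell/Y)}\ell\sum_mc_n(m)\sum_f\omega_f\lambda_f(\ell^2)\lambda_f(m)+o(1),
\]
and the same holds for $V_n$ with $\epsilon_f$ inserted. Here $N\nmid\ell m$, so we may apply \eqref{eq:pet1} and \eqref{eq:pet2}. As $\sum_m|c_n(m)|\ll X^{n/2}$, their error terms contribute $O(N^{-\delta+\ve})$. The diagonal occurs only in $U_n$. It equals $\sum_\ell w(\ell/Y)c_n(\ell^2)/\ell$, which tends to $g_n$ by Lemma \ref{lem:diag} and dominated convergence. Therefore
\begin{equation}\label{eq:UV}
U_n\ =\ g_n+\ii^kT_1+o(1),\qquad V_n\ =\ T_2+o(1),
\end{equation}
where
\begin{equation}\label{eq:T}
T_j\ =\ 2\pi\sum_{\ell\le Y}\frac{w(\ell/Y)}\ell\sum_b\frac1r\sum_mc_n(m)S(h,m;q)J_{k-1}\left(\frac{4\pi\ell\sqrt m}r\right)
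\end{equation}
with
\[
(q,r,h)\ =\ \begin{cases}(Nb,\ Nb,\ \ell^2),\quad b\ge1,&\text{if }j=1,\\ (b,\ b\sqrt N,\ \overline N\ell^2),\quad N\nmid b,&\text{if }j=2.\end{cases}
\]
The two cases can be treated together because in both
\begin{equation}\label{eq:same}
\frac q{r^2}\ =\ \frac1{Nb},\qquad q\ \ge\ b,\qquad r\ \ge\ \sqrt N.
\end{equation}
By \eqref{eq:weil}, $S(h,m;q)\ll\ell q\,b^{-1/2+\ve}$. Using also $J_{k-1}(x)\ll x$, the terms with $b>N^2$ contribute
\[
\ll\ \frac{Y^2X^n}N\sum_{b>N^2}b^{-3/2+\ve}\ \ll\ N^{-\delta}.
\]

\subsection{Applying Theorem \ref{thm:key}}

For $b\le N^2$ take $y=4\pi\ell/r$ and $K(m)=S(h,m;q)/q$. Orthogonality of additive characters gives $\sum_{m\bmod q}|K(m)|^2=\varphi(q)/q\le1$. Summing \eqref{eq:weil} over the reduced classes $m$ gives $\mu(q)$ times the Ramanujan sum $\sum_{d\mid(h,q)}\mu(q/d)d$. Hence
\begin{equation}\label{eq:rho}
\kappa\ =\ \frac{\rho(\ell,q)}q,\qquad\rho(\ell,q)\ :=\ \frac{\mu^2(q)}{\varphi(q)}\sum_{d\mid(\ell,q)}\mu(d)\,d.
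\end{equation}

By \eqref{eq:delta} and \eqref{eq:same}, the last error term of \eqref{eq:key} contributes to $T_j$
\[
\ll\ \sum_{\ell\le Y}\sum_{b\le N^2}\frac q{r^2}N^{1-\delta+\ve}\ \ll\ YN^{-\delta+\ve}\ =\ o(1).
\]
Inside the bracket of \eqref{eq:key} we have $yX^{(n-1)/2}\ll N^{-\delta/4}$. Moreover $\hPhi$ is even with bounded derivative, and $w(\ell/Y)=1+O(\log2\ell/\log R)$ for all $\ell\ge1$. Thus
\begin{equation}\label{eq:Tmain}
T_j\ =\ \frac{2^n}{\log R}\sum_{\ell\le Y}\ \sum_{b\le N^2}\frac{\rho(\ell,q)}{\ell^2}\left[\hPhi\left(\frac{2\log r}{\log R}\right)+O\left(\frac{\log2\ell}{\log R}\right)\right]+o(1),
\end{equation}
still with $N\nmid b$ when $j=2$.

\subsection{Summing over $\ell$ and $b$}

For squarefree $q$ we have $|\rho(\ell,q)|=1/\varphi(q/(\ell,q))$. Since $\sum_{b\le x}1/\varphi(b)\ll\log 2x$, it follows that
\begin{equation}\label{eq:rhosum}
\sum_{b\le N^2}|\rho(\ell,b)|\ \ll\ \tau(\ell)\log R.
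\end{equation}
For $\ell<N$ we also have $|\rho(\ell,Nb)|\le|\rho(\ell,b)|/(N-1)$. Hence $T_1\to0$, and $U_n\to g_n$.

In $T_2$ we have $2\log r=\log R+2\log b+O(1)$. By \eqref{eq:rhosum}, it costs $o(1)$ to drop this $O(1)$, to drop the $O$-term in \eqref{eq:Tmain}, and to extend the sum to all $\ell\ge1$. The completed sum over $\ell$ is, by \eqref{eq:rho},
\begin{equation}\label{eq:collapse}
\sum_{\ell\ge1}\frac{\rho(\ell,b)}{\ell^2}\ =\ \frac{\mu^2(b)}{\varphi(b)}\sum_{d\mid b}\mu(d)\,d\,\frac{\zeta(2)}{d^2}\ =\ \zeta(2)\,\frac{\mu^2(b)}b.
\end{equation}
As $\hPhi$ is supported in $[-n\sigma,n\sigma]\subset(-2,2)$, only $b<\sqrt R$ now contribute, and the conditions $b\le N^2$ and $N\nmid b$ are redundant. Finally, $\zeta(2)\sum_{b\le x}\mu^2(b)/b=\log x+O(1)$, so partial summation gives
\[
T_2\ =\ \frac{2^n\zeta(2)}{\log R}\sum_{b\ge1}\frac{\mu^2(b)}b\,\hPhi\left(1+\frac{2\log b}{\log R}\right)+o(1)\ =\ 2^{n-1}\int_1^\infty\hPhi(v)\dd v+o(1).
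\]
By \eqref{eq:UV} this proves Proposition \ref{prop}, and with it Theorem \ref{thm:main}. \qed

\appendix

\section{Removing the Harmonic Weights}\label{sec:weights}

For $f\in\hkn$ the function $L(s,\sym^2f)$ is entire and polynomially bounded in vertical strips, and (see \cite[\S3]{ILS})
\begin{equation}\label{eq:Z}
Z_f(s)\ =\ \frac{1-N^{-1-s}}{1-N^{-2s}}\cdot\frac{L(s,\sym^2f)}{\zeta(2s)}.
\end{equation}
We quote two unconditional bounds. Hoffstein and Lockhart \cite{HL} give $\omega_f\ll N^{-1+\ve}$. Iwaniec and Michel \cite[Theorem 1.1]{IM} give, for an absolute constant $C$,
\begin{equation}\label{eq:IM}
\sum_f|L(s,\sym^2f)|^2\ \ll\ |s|^CN^{1+\ve}\qquad(\Re s=\tfrac12).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
The Mellin transform $\widetilde w$ decays rapidly in vertical strips. Its only singularity is a simple pole at $0$ with residue $1$. By \eqref{eq:Z}, $Z_f(1+s)$ is holomorphic for $\Re s\ge-\frac12$. Since $w(\ell/Y)=0$ for $\ell\ge N$, Mellin inversion and a contour shift give
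\[
\sum_{\ell\ge1}\frac{w(\ell/Y)}\ell\lambda_f(\ell^2)-Z_f(1)\ =\ \frac1{2\pi\ii}\int_{(-1/2)}Z_f(1+s)\,\widetilde w(s)\,Y^s\dd s.
\]
The two quoted bounds, Cauchy--Schwarz and $1/\zeta(1+2\ii t)\ll\log(2+|t|)$ show that $\sum_f\omega_f|Z_f(\frac12+\ii t)|\ll(1+|t|)^{C/2+1}N^\ve$. The lemma follows on taking absolute values and summing over $f$.
\end{proof}

\begin{rek}
In \cite{HM} this step is taken from \cite[Lemma 2.12]{ILS}, and in \cite{ILS} the truncation is justified by GRH for $L(s,\sym^2f)$. Under that hypothesis \eqref{eq:IM} is immediate from the Lindel\"of bound. We cite \cite{IM} only to avoid adding a hypothesis to Theorem \ref{thm:main}.
\end{rek}

\end{document}
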